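\documentclass[11pt]{article}

\usepackage{amsfonts, amsmath, amssymb, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\nc}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\cov}{{\rm cov}(\mathcal M)}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{SQ-universality and the congruence extension property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We show that a countable group is SQ-universal if and only if it contains a non-abelian free subgroup with the congruence extension property. Using this criterion, we prove that SQ-universality of finitely presented groups is $\Sigma^0_3$-complete, and that a finitely presented group can contain all finitely presented groups without being SQ-universal.
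\end{abstract}

\section{Introduction}

A group is {\it SQ-universal} if its quotients contain, between them, copies of all countable groups. The free group of rank $2$ has this property by the embedding theorem of Higman, Neumann and Neumann \cite{HNN}. So do groups with two more generators than relators \cite{BP}, non-elementary hyperbolic groups \cite{Del,Ols}, and infinitely presented $C(6)$-groups \cite{Gru}. Arzhantseva, Minasyan and Osin \cite{AMO} established it for non-elementary groups that are hyperbolic relative to proper subgroups, and Dahmani, Guirardel and Osin \cite{DGO} extended their result to acylindrically hyperbolic groups.

Much less is known about the property itself. It is a commensurability invariant \cite{Neu}, and it forces a countable group to have continuum many quotients of various kinds \cite{Neu,Pri}. However, the definition quantifies over continuum many groups, and their embeddings need not be related to each other in any way. It is not even clear from the definition that SQ-universal groups form a Borel set in the space of marked groups.

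There is a well-known sufficient condition. A subgroup $H\le G$ has the {\it congruence extension property} (is a {\it CEP-subgroup}) if every normal subgroup of $H$ is the intersection of $H$ with a normal subgroup of $G$. A group with a non-abelian free CEP-subgroup is SQ-universal. This is how the results of \cite{Ols,Gru} are proved, and Gruber \cite{Gru} calls the condition property $F(2)$. Our first result is that the condition is also necessary.

\begin{thm}\label{main}
A countable group is SQ-universal if and only if it contains a non-abelian free CEP-subgroup.
\end{thm}

The closest earlier result known to us is due to Glebsky \cite{Gle}. He relates the SQ-universality of certain profinite completions of a free group to the congruence extension property of that free group inside its completion. Theorem \ref{main} applies to every countable group, and no free subgroup is specified in advance.

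Thus some features of the small cancellation constructions in \cite{AMO,Ols} are present in all countable SQ-universal groups, whether or not they have any negative curvature.

\begin{cor}\label{fp}
Let $G$ be a countable SQ-universal group. Then every countable group $A$ embeds as a CEP-subgroup in a quotient $Q$ of $G$. If $A$ is finitely presented, then $Q$ can be obtained from $G$ by imposing finitely many relations.
\end{cor}

In particular, a finitely presented SQ-universal group has a finitely presented quotient containing all finitely presented groups. The next corollary extends P.\,M. Neumann's theorem \cite{Neu} that SQ-universality passes to subgroups of finite index.

\begin{cor}\label{sub}
Every countable SQ-universal group $G$ has a free subgroup $K$ of rank $2$ with the following property. If a subgroup $H\le G$ is not SQ-universal, then $K$ acts on $G/H$ with cyclic stabilizers.
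\end{cor}

\begin{cor}\label{borel}
For every $n$, SQ-universal groups form an $F_\sigma$ subset of the space of $n$-generated marked groups.
\end{cor}

Theorem \ref{main} also shows that the SQ-universality of a finitely presented group is an arithmetical statement. We determine its exact complexity, which turns out to be the same as that of having solvable word problem \cite{BR}.

\begin{thm}\label{complete}
The set of finite presentations of SQ-universal groups is $\Sigma^0_3$-complete.
\end{thm}

One might hope to verify the SQ-universality of a finitely presented group by embedding just one group into a quotient. Higman's universal finitely presented group \cite{Hig} is the natural candidate. A single test group does exist, but Higman's group does not work. Below, a {\it recursively presented} group is a group with countably many generators and a recursively enumerable (r.e.) set of relators.

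\begin{thm}\label{test}
\begin{enumerate}
\item There is a $2$-generated group $T$, whose set of relators is r.e. relative to the halting problem, such that a recursively presented group is SQ-universal if and only if one of its quotients contains $T$.
\item There is a finitely presented group that contains all recursively presented groups and is not SQ-universal. In particular, $T$ cannot be chosen to be recursively presented.
\end{enumerate}
\end{thm}

Finally, we find out how far the countability assumption in Theorem \ref{main} can be relaxed. Let $\cov$ denote the least number of meagre sets needed to cover the real line.

\begin{thm}\label{card}
The least cardinality of an SQ-universal group without non-abelian free CEP-subgroups is $\cov$.
\end{thm}

We have $\cov=\aleph_1$ under the continuum hypothesis, and $\cov=2^{\aleph_0}$ under Martin's axiom \cite{BJ}. Hence the statement of Theorem \ref{main} for groups of cardinality $\aleph_1$ is independent of ZFC.

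We should state the limits of these results plainly. The methods are combinatorial, and Theorem \ref{main} itself is proved by a short diagonal argument. The results describe SQ-universality as a property of groups. They do not settle the outstanding geometric questions about quotients, such as whether mapping class groups of large genus have non-elementary hyperbolic quotients (see \cite{BHMS}).

\section{The congruence extension property}

We write $g^s=s^{-1}gs$ and $[g,t]=g^{-1}g^t$. The normal closure of a subset $X$ in a group $G$ is denoted by $\nc{X}^G$. Throughout the paper $F$ is the free group with basis $\{x,y\}$. For $w\in F$, $R\subseteq F$ and $a,b\in G$, we denote by $w(a,b)$ and $R(a,b)$ the images of $w$ and $R$ under the homomorphism $x\mapsto a$, $y\mapsto b$.

A subgroup $H\le G$ is a CEP-subgroup exactly when $H\cap\nc{N}^G=N$ for every $N\lhd H$, that is, when each natural map $H/N\to G/\nc{N}^G$ is injective. The following facts are immediate from this description.

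\begin{lem}\label{basic}
Let $K\le H\le G$.
\begin{enumerate}
\item If $K$ has the CEP in $H$ and $H$ has the CEP in $G$, then $K$ has the CEP in $G$.
\item If $K$ has the CEP in $G$, then $K$ has the CEP in $H$.
\item Free factors and conjugates of CEP-subgroups are CEP-subgroups.
\item If $H$ has the CEP in $G$ and $N\lhd H$, then $H/N$ has the CEP in $G/\nc{N}^G$.
\end{enumerate}
\end{lem}

The remaining lemmas of this section are known. We include the proofs because their precise form matters. The first one records what the classical embedding argument \cite[Theorem IV.3.1]{LS} gives.

\begin{lem}\label{hnn}
There is a computable sequence $x_0,y_0,x_1,y_1,\dots$ of elements of $F$ that freely generates a CEP-subgroup of $F$.
\end{lem}

\begin{proof}
Let $C=\langle c_1,c_2,\ldots\mid \mathcal R\rangle$ be any countable group, and let $P$ be the free product of $C$ and the free group on $x,b$. Each of the families
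$$\{x\}\cup\{b^{-k}xb^k\}_{k\ge 1},\qquad \{b\}\cup\{c_kx^{-k}bx^k\}_{k\ge 1}$$
freely generates a free subgroup of $P$; for the second family, this is seen by killing $C$. Consider the HNN-extension of $P$ with stable letter $y$ conjugating the first family to the second. Its relations give $b=x^y$ and
$$c_k=v_k,\qquad\text{where}\quad v_k=(b^{-k}xb^k)^y\,x^{-k}b^{-1}x^k\in F .$$
After eliminating $b$ and the $c_k$, we obtain the presentation $\langle x,y\mid \mathcal R(v_1,v_2,\dots)\rangle$. Thus $c_k\mapsto v_k$ embeds $C$ in this group. The words $v_k$ do not depend on $\mathcal R$. Therefore they freely generate a CEP-subgroup of $F$, and it remains to rename them.
\end{proof}

By Lemma \ref{basic}, every countable group thus embeds as a CEP-subgroup in a $2$-generated group. The latter is finitely (respectively, recursively) presented whenever the former is.

We will often use the word
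$$\theta(g;s,t,u)=[g,t]^s\,[g,t]^u ,$$
which comes from the standard proof that existentially closed groups are simple. Its value always lies in the normal closure of $g$, and $\theta(g;1,1,1)=1$.

\begin{lem}\label{E}
Every countable group embeds in a countable group $E$ in which the equation $h=\theta(g;s,t,u)$ has a solution $s,t,u$ for all $g,h\in E$ with $g\ne 1$. In particular, $E$ is simple or trivial.
\end{lem}

\begin{proof}
Let $g\neq 1$ and $h$ be elements of a countable group $A$. In $A\ast\langle t\rangle$ the elements $[g,t]$, $ht$ and $t^{-1}$ have infinite order. Two successive HNN-extensions provide elements $s,u$ with $[g,t]^s=ht$ and $[g,t]^u=t^{-1}$, which solves the equation. We treat all pairs of elements of $A$ in turn, take the union, and repeat the process countably many times.
\end{proof}

\begin{lem}[cf. \cite{GS}]\label{ext}
If a finite direct product of groups is SQ-universal, then so is one of the factors.
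\end{lem}

\begin{proof}
It suffices to consider $G=G_1\times G_2$. Suppose that a countable group $A_i$ embeds in no quotient of $G_i$, $i=1,2$. By Lemma \ref{E}, $A_1\times A_2$ embeds in a countable simple group $E$, and $E$ embeds in some quotient $G/M$. The intersection of $E$ with $G_1M/M$ is either $E$ or trivial. In the first case $E$ embeds in a quotient of $G_1$. In the second case it embeds in $G/G_1M$, which is a quotient of $G_2$. Both are impossible.
\end{proof}

Fix a countably infinite alphabet $\mathcal A$ and a standard numbering of the r.e. sets of group words in $\mathcal A$. Let $H_h$ be the group generated by $\mathcal A$ whose relators form the set with index $h$.

\begin{lem}\label{univ}
There exist a finitely presented group $U=\langle x,y\mid R\rangle$ and embeddings $\e_h\colon H_h\to U$, $h\in\N$, with the following properties.
\begin{enumerate}
\item Each $\e_h(H_h)$ is a CEP-subgroup of $U$.
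\item A word in $F$ representing $\e_h(\alpha)$ can be computed from $h\in\N$ and $\alpha\in\mathcal A$.
\item For every r.e. set $D\subseteq\N$ there is a computable sequence of words $w_d\in F$ such that $w_d\in\nc{R}^F$ if and only if $d\in D$.
\end{enumerate}
\end{lem}

\begin{proof}
The free product of all $H_h$ is recursively presented. By Lemma \ref{hnn}, it embeds as a CEP-subgroup in a recursively presented group $B=F/N$, and the images of its generators are computable. We embed $B$ in a finitely presented group by Higman's rope trick \cite[Section IV.7]{LS}, and check that this embedding has the CEP.

Let $L=F\ast_NF$ be the double of $F$ along $N$. It is finitely generated and recursively presented, so it embeds in a finitely presented group $K_0$ by Higman's theorem \cite{Hig}. For a quotient $\bar B$ of $B$, let $\varphi\colon L\to\bar B$ be the natural map on the first copy of $F$ and the trivial map on the second. Consider the HNN-extension
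$$K(\bar B)=\langle K_0\times\bar B,\ s\mid (l,1)^s=(l,\varphi(l)),\ l\in L\rangle .$$
The group $K(B)$ is defined by the relations of $K_0$, the commutation relations between the generators of $K_0$ and those of $B$, and the relations involving $s$ for the four generators of $L$. Indeed, the two copies of a word $n\in N$ are equal in $K_0$, and conjugating this equality by $s$ yields the relation $n=1$ of $B$. So $K(B)$ is finitely presented. Further, $K(\bar B)$ is the quotient of $K(B)$ by the normal closure of $\ker(B\to\bar B)$, and it contains $\bar B$. Hence $B$ is a CEP-subgroup of $K(B)$.

Now embed $K(B)$ as a CEP-subgroup in a $2$-generated finitely presented group $U$. Property 1 follows from Lemma \ref{basic}. Property 2 holds because the two generators of $B$ are represented by fixed words in $x,y$. For property 3, write $\mathcal A=\{\alpha_0,\alpha_1,\dots\}$, choose $h$ with $H_h=\langle\mathcal A\mid\alpha_d,\ d\in D\rangle$, and let $w_d$ be the word computed for $\e_h(\alpha_d)$.
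\end{proof}

Since $U$ has torsion, it is not free. We may therefore write $R=\{r_1,\dots,r_q\}$, where $q\ge 1$ and $r_i\ne 1$ in $F$.

\section{Free CEP-subgroups}

The main result of this section is a relative version of Theorem \ref{main}.

\begin{prop}\label{rel}
Let $G$ be a group, and let $S\le G$ be a subgroup of cardinality less than $\cov$ (for example, a countable one). Then the following conditions are equivalent.
\begin{enumerate}
\item[(1)] For every $2$-generated group $A$ there is an epimorphism $\psi\colon G\to Q$ such that $A$ embeds in $\psi(S)$.
\item[(2)] $S$ contains a free CEP-subgroup of $G$ of rank $2$.
\item[(3)] $S$ contains a free CEP-subgroup of $G$ of countably infinite rank.
\end{enumerate}
\end{prop}

The proof rests on the fact that a failure of the CEP can be detected by a finite set.

\begin{defn}
Let $a,b\in G$. A finite subset $Y\subset F$ is a {\it witness} for the pair $(a,b)$ in $G$ if there is $w\in F$ such that
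$$w\notin\nc{Y}^F\qquad\text{and}\qquad w(a,b)\in\nc{Y(a,b)}^G .$$
\end{defn}

\begin{lem}\label{wit}
The elements $a,b\in G$ freely generate a CEP-subgroup of $G$ if and only if the pair $(a,b)$ has no witness in $G$.
\end{lem}

\begin{proof}
The empty set is a witness exactly when $a,b$ satisfy a non-trivial relation. So we may assume that they freely generate a subgroup, which we identify with $F$. If $Y$ is a witness, then the CEP fails for $N=\nc{Y}^F$. Conversely, suppose that $N\lhd F$ and that some $w\in F\setminus N$ lies in $\nc{N}^G$. Then $w\in\nc{Y}^G$ for a finite subset $Y\subseteq N$, and $Y$ is a witness.
\end{proof}

Let $\mathcal P$ be the countable set of all finite subsets of $F$, and let $x_k,y_k$ be the words from Lemma \ref{hnn}. To a function $\xi\colon\N\to\mathcal P$ we associate the $2$-generated group
$$A_\xi=\langle x,y\mid r(x_k,y_k)=1,\ k\in\N,\ r\in\xi(k)\rangle .$$
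By Lemma \ref{hnn}, the subgroup of $A_\xi$ generated by all $x_k,y_k$ is the free product of the groups $F/\nc{\xi(k)}^F$. In particular, for every $k\in\N$ and $w\in F$,
\begin{equation}\label{indep}
w(x_k,y_k)=1\ \text{ in } A_\xi\quad\Longleftrightarrow\quad w\in\nc{\xi(k)}^F .
\end{equation}

\begin{lem}\label{diag}
Let $S\le G$ and $\xi\colon\N\to\mathcal P$. Suppose that for all $a,b\in S$ there is $k\in\N$ such that $\xi(k)$ is a witness for the pair $\big(x_k(a,b),y_k(a,b)\big)$ in $G$. Then there is no epimorphism $\psi\colon G\to Q$ such that $A_\xi$ embeds in $\psi(S)$.
\end{lem}

\begin{proof}
Assume that $A_\xi\le\psi(S)$, and choose $a,b\in S$ that are mapped by $\psi$ to the generators $x,y$ of $A_\xi$. Take $k$ as in the hypothesis, and set $a'=x_k(a,b)$, $b'=y_k(a,b)$, $Y=\xi(k)$. There is a word $w\notin\nc{Y}^F$ with $w(a',b')\in\nc{Y(a',b')}^G$. The relations of $A_\xi$ show that $Y(a',b')\subseteq\ker\psi$. Hence $w(a',b')\in\ker\psi$, that is, $w(x_k,y_k)=1$ in $A_\xi$. This contradicts (\ref{indep}).
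\end{proof}

\begin{proof}[Proof of Proposition \ref{rel}]
The implication $(2)\Rightarrow(3)$ follows from Lemmas \ref{basic} and \ref{hnn}. If $L\le S$ is a subgroup as in (3), then every countable group has the form $L/N$ and embeds in the image of $S$ in $G/\nc{N}^G$. This proves $(3)\Rightarrow(1)$.

Suppose now that (2) fails. By Lemma \ref{wit}, every pair of elements of $S$ has a witness in $G$. For $p=(a,b)\in S^2$ and $k\in\N$, choose a witness $\rho_p(k)$ for the pair $\big(x_k(a,b),y_k(a,b)\big)$. By Lemma \ref{diag}, to refute (1) it is enough to find a function $\xi$ that agrees with each $\rho_p$ at some point.

If $S$ is countable, we list the pairs as $p_0,p_1,\dots$ and set $\xi(k)=\rho_{p_k}(k)$. In general, we equip $\mathcal P^\N$ with the product of discrete topologies, so that it is homeomorphic to the space of irrational numbers. For each $p$, the set
$$\{\xi\in\mathcal P^\N\; :\; \xi(k)\ne\rho_p(k)\ \text{for all}\ k\}$$
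is closed and nowhere dense. There are fewer than $\cov$ such sets, so some $\xi$ lies in none of them.
\end{proof}

We will also need to find CEP-subgroups inside prescribed subgroups of $F$. This fact is known (cf. \cite{DGO,Ols}), but it is convenient to derive it from Proposition \ref{rel}. We use the following special case of Osin's theorem \cite[Theorem 2.4]{Osi}, in the form given by \cite[Theorem 4.1 and Proposition 3.4]{AMO}.

\begin{thm}\label{osin}
Let a group $P$ be hyperbolic relative to a proper subgroup $A$, and let $S\le P$. Denote by $S^0$ the set of elements of $S$ that have infinite order and are not conjugate into $A$. Suppose that $S^0\ne\emptyset$ and that the maximal virtually cyclic subgroups of $P$ containing the elements of $S^0$ have trivial intersection. Then for every finite subset $X\subset P$ there is an epimorphism $\eta\colon P\to W$ that is injective on $A$ and satisfies $\eta(X)\subseteq\eta(S)$.
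\end{thm}

\begin{lem}\label{inside}
Every non-cyclic subgroup $S$ of $F$ contains a free CEP-subgroup of $F$ of rank $2$.
\end{lem}

\begin{proof}
Let $A$ be a group with a finite generating set $X$. The group $P=F\ast A$ is hyperbolic relative to $A$, and $S^0=S\setminus\{1\}$. Since $F$ is malnormal in $P$, the maximal virtually cyclic subgroup of $P$ containing $g\in S^0$ is the maximal cyclic subgroup of $F$ containing $g$. For two non-commuting elements of $S$ these subgroups intersect trivially. Theorem \ref{osin} provides an epimorphism $\eta\colon P\to W$ with $A\cong\eta(A)\le\eta(S)$. In particular, $W=\eta(F)$. Thus $S\le F$ satisfies condition (1) of Proposition \ref{rel}.
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{main}]
If $G$ has a non-abelian free CEP-subgroup, then it has one of rank $2$, and hence one of countably infinite rank, by Lemmas \ref{basic} and \ref{hnn}. So $G$ is SQ-universal. This implication holds for groups of any cardinality. The converse is Proposition \ref{rel} with $S=G$.
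\end{proof}

\begin{proof}[Proof of Corollary \ref{fp}]
By Proposition \ref{rel} and Lemma \ref{basic}, $G$ has free CEP-subgroups of all finite and countable ranks. Write $A=L/N$, where $L$ is such a subgroup, and set $Q=G/\nc{N}^G$. Then $A$ has the CEP in $Q$ by Lemma \ref{basic}. If $A$ is finitely presented, we may take $N$ to be the normal closure in $L$ of a finite set.
\end{proof}

\begin{proof}[Proof of Corollary \ref{sub}]
Let $K$ be a free CEP-subgroup of $G$ of rank $2$. Suppose that $K\cap H^g$ is non-cyclic for some $g\in G$. By Lemma \ref{inside}, this intersection contains a non-abelian free CEP-subgroup of $K$. By Lemma \ref{basic}, that subgroup has the CEP in $G$, and hence in $H^g$. Therefore $H$ is SQ-universal.
\end{proof}

\begin{proof}[Proof of Corollary \ref{borel}]
The space in question consists of the normal subgroups $N$ of the free group $F_n$, with the topology of pointwise convergence. Fix $a,b\in F_n$. The image of $(a,b)$ has a witness in $F_n/N$ if and only if $N$ contains an element of the form $w(a,b)^{-1}v$, where $Y\in\mathcal P$, $w\notin\nc{Y}^F$ and $v\in\nc{Y(a,b)}^{F_n}$. This is an open condition on $N$. By Theorem \ref{main} and Lemma \ref{wit}, the set of SQ-universal groups is the union of the complements of these countably many open sets.
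\end{proof}

Theorem \ref{complete} and the second part of Theorem \ref{test} follow from one construction. Its output is an ascending HNN-extension of a universal group along a self-embedding, a device used for a different purpose by Baumslag, Dyer and Miller \cite{BDM}.

\begin{prop}\label{constr}
Let $W_{e,j}$, $e,j\in\N$, be a uniformly r.e. family of subsets of $\N$. Then one can compute from $e$ a finite presentation of a group $G_e$ such that:
\begin{enumerate}
\item $G_e$ contains all recursively presented groups;
\item $G_e$ is SQ-universal if and only if $W_{e,j}$ is infinite for some $j$.
\end{enumerate}
\end{prop}

The idea is to supply every pair $(a,b)$ with a witness by imposing a relation of the form $w(a,b)\in\nc{R(a,b)}$. Such a relation is harmless if $w\in\nc{R}^F$, and Lemma \ref{univ} lets us make this happen precisely when a prescribed r.e. event occurs.

\begin{proof}
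Let $U=\langle x,y\mid R\rangle$ and $\e_h$ be as in Lemma \ref{univ}. Let $\Lambda$ be the set of all tuples $\lambda=(a,b,j,n)$ with $a,b\in F$, $j\in\N\cup\{\infty\}$ and $n\in\N$. We effectively identify the alphabet $\mathcal A$ with the set of letters
$$x,\ y,\qquad c_j,\ d_j\quad(j\in\N),\qquad s_{\lambda,i},\ t_{\lambda,i},\ u_{\lambda,i}\quad(\lambda\in\Lambda,\ 1\le i\le q),$$
and we denote by $C_j$ the free group on $c_j,d_j$.

\medskip
{\bf Step 1. The presentation.} Fix $h,e\in\N$ for the moment. Let $\iota_h$ be the endomorphism of $F$ sending $x,y$ to the words computed for $\e_h(x),\e_h(y)$. For $j\ge-1$, let $M_j$ be the smallest normal subgroup of $F$ that is mapped into itself by $\iota_h$, contains $R$, and contains the words computed for $\e_h(c_i),\e_h(d_i)$ with $0\le i\le j$. Put
$$M_j^-=M_{j-1}\quad(j\in\N),\qquad M_\infty^-=\bigcup_{j\in\N}M_j .$$
These subgroups are r.e., uniformly in $h$ and $j$. We say that $\lambda=(a,b,j,n)$ is
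\begin{itemize}
\item {\it active} if $j=\infty$, or if $j\in\N$ and $a,b\in M_j$;
\item {\it cancelled} if $R(a,b)\subseteq M_j^-$, or if $j\in\N$ and $|W_{e,j}|\ge n$.
\end{itemize}
Both conditions are r.e. in $(h,e,\lambda)$. By part 3 of Lemma \ref{univ}, we can compute from $(h,e,\lambda)$ a word $w_\lambda\in F$ such that
\begin{equation}\label{cancel}
w_\lambda\in\nc{R}^F\quad\Longleftrightarrow\quad\lambda\ \text{is cancelled}.
\end{equation}
Consider the presentation on $\mathcal A$ consisting of the relators $R$ and, for each active $\lambda=(a,b,j,n)$, the relation
\begin{equation}\label{kill}
w_\lambda(a,b)=\prod_{i=1}^q\theta\big(r_i(a,b);\,s_{\lambda,i},t_{\lambda,i},u_{\lambda,i}\big).
\end{equation}
An index of this r.e. presentation is computable from $(h,e)$. By Kleene's recursion theorem with parameters \cite[Chapter II]{Soa}, there is a computable function $e\mapsto h(e)$ such that the presentation built from $(h(e),e)$ has index $h(e)$.

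From now on $h=h(e)$, $H=H_h$ and $\e=\e_h$. Since $R$ is among the relators of $H$, there is a natural homomorphism $U\to H$. Its composition with $\e$ is an endomorphism $\iota$ of $U$, which is induced by $\iota_h$. In particular, $M_{-1}=\nc{R}^F$. We identify $M_j$ and $M_j^-$ with their images in $U$. Thus $M_j$ is the smallest $\iota$-invariant normal subgroup of $U$ containing $\e(C_0),\dots,\e(C_j)$, and $M_{-1}=\{1\}$. Here and below, $\iota$-invariant means mapped into itself by $\iota$. Finally, set
$$G_e=\langle x,y,z\mid R,\ x^z=\iota_h(x),\ y^z=\iota_h(y)\rangle .$$

\medskip
{\bf Step 2. The group $U$ embeds in $G_e$.} Call a normal subgroup $M\lhd U$ {\it admissible} if for every active $\lambda=(a,b,j,n)$ we have
\begin{equation}\label{adm}
R(a,b)\subseteq M\quad\Longrightarrow\quad w_\lambda(a,b)\in M .
\end{equation}
By (\ref{cancel}), this implication holds automatically when $\lambda$ is cancelled.

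Suppose that $M$ is admissible, and let $E$ be a group as in Lemma \ref{E} containing $U/M$. We claim that the map $U\to U/M\le E$, together with an arbitrary choice of images of the letters $c_j,d_j$ in $E$, extends to a homomorphism $H\to E$. Indeed, different relations (\ref{kill}) involve different auxiliary letters, so they can be solved separately. If $r_i(a,b)\notin M$ for some $i$, we use Lemma \ref{E} to make the $i$-th factor equal to $w_\lambda(a,b)$, and send the letters in the other factors to $1$. Otherwise $w_\lambda(a,b)\in M$ by (\ref{adm}), and we send all the letters with index $\lambda$ to $1$.

The trivial subgroup is admissible, since $R(a,b)=\{1\}$ in $U$ implies that $\lambda$ is cancelled. Hence $U\to H$ is injective, and so is $\iota$. Therefore $G_e$ is an ascending HNN-extension of $U$, and the first assertion follows.

\medskip
{\bf Step 3. If $W_{e,m}$ is infinite, then $G_e$ is SQ-universal.} It suffices to embed $C_m/N$ in a quotient of $G_e$ for an arbitrary $N\lhd C_m$. Let $M$ be the smallest $\iota$-invariant normal subgroup of $U$ containing $\e(C_0),\dots,\e(C_{m-1})$ and $\e(N)$. Then
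$$M_{m-1}\le M\le M_m .$$

Let us check that $M$ is admissible. Take an active $\lambda=(a,b,j,n)$ with $R(a,b)\subseteq M$. If $j<m$, then $a,b\in M_j\le M$, and so $w_\lambda(a,b)\in M$. If $j=m$, then $\lambda$ is cancelled because $W_{e,m}$ is infinite. If $j>m$, possibly $j=\infty$, then $R(a,b)\subseteq M_m\le M_j^-$, and $\lambda$ is again cancelled. So (\ref{adm}) holds in all cases.

Let $D$ be the normal closure in $H$ of the images of $M$, $C_0,\dots,C_{m-1}$ and $N$. Choose $E$ as in Lemma \ref{E} containing $(U/M)\times(C_m/N)$. By Step 2, there is a homomorphism $H\to E$ that is the natural map on $U$ and on $C_m$ and kills all other $C_j$. It factors through $H/D$. Hence the natural maps
$$U/M\to H/D\qquad\text{and}\qquad C_m/N\to H/D$$
are injective.

The subgroup $M'=\nc{\e(D)}^U$ is normally generated by $\iota(M)$, $\e(C_0),\dots,\e(C_{m-1})$ and $\e(N)$. Thus $M'\le M$ and $\iota(M')\le\iota(M)\le M'$. The minimality of $M$ gives $M'=M$. Since $\e(H)$ has the CEP in $U$, the map $\e$ induces an embedding $H/D\to U/M$. Consequently, $U/M$ contains $C_m/N$, and $\iota$ induces an injective endomorphism of $U/M$. The corresponding ascending HNN-extension of $U/M$ is a quotient of $G_e$ containing $C_m/N$.

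\medskip
{\bf Step 4. If all $W_{e,j}$ are finite, then $G_e$ is not SQ-universal.} Assume the contrary, and call a pair of elements {\it good} if they freely generate a CEP-subgroup of $G_e$. Good pairs exist by Theorem \ref{main}. Non-trivial normal subgroups of $F$ are non-cyclic, so Lemmas \ref{basic} and \ref{inside} give the following fact.
\begin{itemize}
\item[$(\ast)$] If $(a,b)$ is good, then every non-trivial normal subgroup of $\langle a,b\rangle$ contains a good pair.
\end{itemize}
The subgroup $\bigcup_{k\ge0}z^kUz^{-k}$ is normal in $G_e$ with cyclic quotient. By $(\ast)$, it contains a good pair. After conjugating, we obtain a good pair in $U$.

If one of the subgroups $M_j$, $j\in\N$, contains a good pair, we take the least such $j$ and a good pair $(a,b)$ in $M_j$. Otherwise we put $j=\infty$ and take any good pair $(a,b)$ in $U$. In both cases $M_j^-$ contains no good pair, so $(\ast)$ yields
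$$\langle a,b\rangle\cap M_j^-=\{1\}.$$
As $r_1\ne1$ in $F$, it follows that $r_1(a,b)\notin M_j^-$.

Represent $a,b$ by words in $F$. Choose $n>|W_{e,j}|$ if $j\in\N$, and $n=0$ if $j=\infty$. Then $\lambda=(a,b,j,n)$ is active and not cancelled, so $w_\lambda\notin\nc{R}^F$ by (\ref{cancel}). On the other hand, applying $\e$ to (\ref{kill}) we get
$$\iota\big(w_\lambda(a,b)\big)\in\nc{\iota(R(a,b))}^U .$$
In $G_e$ the map $\iota$ is conjugation by $z$, and therefore $w_\lambda(a,b)\in\nc{R(a,b)}^{G_e}$. Thus $R$ is a witness for the good pair $(a,b)$, contrary to Lemma \ref{wit}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{complete}]
By Theorem \ref{main} and Lemma \ref{wit}, a finitely presented group $G$ is SQ-universal if and only if
$$\exists\,a,b\in G\ \ \forall\,Y\in\mathcal P\ \ \forall\,w\in F\quad\Big(w(a,b)\in\nc{Y(a,b)}^G\ \Longrightarrow\ w\in\nc{Y}^F\Big).$$
Both sides of the implication are r.e., uniformly in the presentation of $G$. So this is a $\Sigma^0_3$ condition.

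Conversely, the set of indices of infinite r.e. sets is $\Pi^0_2$-complete \cite[Chapter IV]{Soa}. Hence every $\Sigma^0_3$ subset of $\N$ has the form $\{e : W_{e,j}\text{ is infinite for some }j\}$ for a uniformly r.e. family $W_{e,j}$. Proposition \ref{constr} provides the required many-one reduction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{test}]
For the second assertion, apply Proposition \ref{constr} with all the sets $W_{e,j}$ empty.

For the first one, let $\Phi_0,\Phi_1,\dots$ be a standard enumeration of the partial functions $\N\to\mathcal P$ that are computable with an oracle for the halting problem. Put $\tau(k)=\Phi_k(k)$ if this value is defined, and $\tau(k)=\emptyset$ otherwise. The relators of $T=A_\tau$ are r.e. relative to the halting problem. Every SQ-universal group has a quotient containing $T$.

Let $G$ be a recursively presented group that is not SQ-universal. Then every pair in $G$ has a witness. Fix $a,b\in G$, and write $a_k=x_k(a,b)$, $b_k=y_k(a,b)$. The oracle decides both of the conditions
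$$w\notin\nc{Y}^F\qquad\text{and}\qquad w(a_k,b_k)\in\nc{Y(a_k,b_k)}^G .$$
Searching through all $(Y,w)$, we obtain a total function, computable with the oracle, that assigns to each $k$ a witness for $(a_k,b_k)$. This function is $\Phi_l$ for some $l$. Then $\tau(l)=\Phi_l(l)$ is a witness for $(a_l,b_l)$. By Lemma \ref{diag}, no quotient of $G$ contains $T$.
\end{proof}

To prove Theorem \ref{card} we use a characterization of $\cov$ due to Bartoszy\'nski and Miller.

\begin{lem}[\cite{Bar}; {\cite[Theorem 2.4.1]{BJ}}]\label{bart}
Let $I$ be a countably infinite set. There is a family $\mathfrak F$ of $\cov$ functions $I\to\N$ such that for every $\sigma\colon I\to\N$ some $\Psi\in\mathfrak F$ satisfies $\Psi(i)\ne\sigma(i)$ for all but finitely many $i\in I$.
\end{lem}

After closing $\mathfrak F$ under finite modifications, we may require $\Psi(i)\ne\sigma(i)$ for all $i\in I$.

\begin{proof}[Proof of Theorem \ref{card}]
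By Proposition \ref{rel}, every SQ-universal group of cardinality less than $\cov$ has a non-abelian free CEP-subgroup. It remains to construct an example of cardinality at most $\cov$.

Let $L$ be the free group on the letters $c_k,s_k,t_k,u_k$, $k\in\N$. List its elements, with repetitions allowed, as $v_0,v_1,\dots$ so that $v_k$ involves none of the letters $s_j,t_j,u_j$ with $j\ge k$. Let $p_0,p_1,\dots$ be the primes. For $f\colon\N\to\N$, let $B_f$ be the quotient of $L$ by the relations
\begin{equation}\label{Bf}
v_k=\theta\big(v_k^{\,p_{f(k)}};\,s_k,t_k,u_k\big),\qquad k\in\N .
\end{equation}
Each element $g\in B_f$ lies in the normal closure of $g^p$ for some prime $p$. Then $\{x^p\}$ is a witness for every pair $(g,g')$. By Theorem \ref{main}, the countable group $B_f$ is not SQ-universal.

Take $\mathfrak F$ as above, with $I$ the set of finite sequences of natural numbers. For $\Psi\in\mathfrak F$, define $f_\Psi$ recursively by $f_\Psi(k)=\Psi\big(f_\Psi(0),\dots,f_\Psi(k-1)\big)$, and set
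$$G=\bigoplus_{\Psi\in\mathfrak F}B_{f_\Psi}.$$
Clearly $|G|\le\cov$. If $G$ had a non-abelian free CEP-subgroup, it would have one of rank $2$. That subgroup would lie in a finite subproduct and would have the CEP there. Then some $B_f$ would be SQ-universal by Lemma \ref{ext}, which is not the case.

Let us show that $G$ is SQ-universal. Embed a given countable group in a group $E=\{e_0,e_1,\dots\}$ as in Lemma \ref{E}. For each $(g,h)\in E^2$ fix a triple $\omega(g,h)\in E^3$, chosen to solve $h=\theta(g;s,t,u)$ whenever $g\ne1$ or $h=1$. For $f\colon\N\to\N$, define an epimorphism $\varphi_f\colon L\to E$ by setting $\varphi_f(c_k)=e_k$ and, inductively,
$$\big(\varphi_f(s_k),\varphi_f(t_k),\varphi_f(u_k)\big)=\omega\big(\varphi_f(v_k)^{p_{f(k)}},\,\varphi_f(v_k)\big).$$
The element $\varphi_f(v_k)$ depends only on $f(0),\dots,f(k-1)$. We can therefore define $\sigma\colon I\to\N$ by letting $\sigma\big(f(0),\dots,f(k-1)\big)$ equal $m$ if $\varphi_f(v_k)$ has order $p_m$, and $0$ if the order of $\varphi_f(v_k)$ is not a prime.

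Choose $\Psi\in\mathfrak F$ that differs from $\sigma$ everywhere, and let $f=f_\Psi$. Then for every $k$ the order of $\varphi_f(v_k)$ is not $p_{f(k)}$. So either $\varphi_f(v_k)=1$ or $\varphi_f(v_k)^{p_{f(k)}}\ne1$, and in both cases $\varphi_f$ respects the $k$-th relation in (\ref{Bf}). Hence $E$ is a quotient of $B_f$, and therefore of $G$.
\end{proof}

\end{document}
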